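\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newcommand{\thistheoremname}{}
\newtheorem*{genericthm*}{\thistheoremname}
\newenvironment{namedthm*}[1]
{\renewcommand{\thistheoremname}{#1}\begin{genericthm*}}
{\end{genericthm*}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\id}{id}
\newcommand{\HomeoId}{\Homeo([0,1]^d)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iC}{\mathcal{C}}
\newcommand{\iH}{\mathcal{H}}
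\newcommand{\iK}{\mathcal{K}}
\newcommand{\iU}{\mathcal{U}}

\begin{document}

\title[Prevalent homeomorphisms are singular]
{A short proof of the singularity of prevalent homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balka, Elekes, Kiss, and Po\'or proved that for every $d\ge1$ the prevalent
homeomorphism of $[0,1]^d$ is singular. It follows that for $d=1$ its graph has
length $2$, which solves a problem of Mycielski. We give a short, self-contained
proof. The witness is a one-parameter family of conjugates of a single map, and
one application of Fubini's theorem handles left and right translates at once.
No covering or differentiation theorem is needed.

We also show that a suitable Cantor set of homeomorphisms has only countably many
non-singular elements in each of its two-sided translates. Finally, we give short
proofs of the companion results on strong singularity and on the Hausdorff measure
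of graphs for $d\ge2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The homeomorphisms of $[0,1]^d$ form a Polish group $\HomeoId$ under composition
and uniform convergence. Mycielski \cite{My} attributes to Banach the observation
that the generic $f\in\Homeo([0,1])$ has a graph of length $2$, the largest
possible value, and he asked for the length in the case of almost every $f$. There
is no Haar measure on this group, so `almost every' is understood as in \cite{Ch}.

\begin{definition}[J.~P.~R.~Christensen]
Let $G$ be a Polish group. A Borel probability measure $\mu$ on $G$ is a
\emph{witness} for a Borel set $B\subseteq G$ if it vanishes on all the translates
$gBh$, where $g,h\in G$. The subsets of Borel sets that have a witness are called
\emph{Haar null}, and their complements \emph{prevalent}.
\end{definition}

\begin{definition}
A homeomorphism of $[0,1]^d$ is \emph{singular} if it maps some Borel set of full
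Lebesgue measure onto a set of Lebesgue measure zero.
\end{definition}

Balka, Elekes, Kiss, and Po\'or solved Mycielski's problem by proving the
following two statements \cite[Theorem~5.7 and Corollary~6.1]{BEKP}. Our main goal
is to give them a simpler proof.

\begin{namedthm*}{Theorem~\ref{t:main}}
For every $d\ge1$ the singular homeomorphisms form a prevalent subset of
$\HomeoId$.
\end{namedthm*}

\begin{namedthm*}{Corollary~\ref{c:My}}
The homeomorphisms whose graph has length $2$ form a prevalent subset of
$\Homeo([0,1])$.
\end{namedthm*}

The only earlier proof we know of is the original one. Its witness is the
distribution of $\psi_s\circ f_0\circ\psi_t$, where $f_0$ is singular and
$\psi_s,\psi_t$ are coordinatewise power maps with $2d$ independent random
exponents. The two translating maps $g$ and $h$ are treated by separate arguments,
and the one for $g$ requires a set of full measure on which $g$ preserves nullsets.
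That the singular maps form a Borel set is deduced from a measurability theorem for
sections and a description of singularity by volume ratios. The latter rests on the
$5r$-covering theorem and on the differentiation of measures.

We keep from \cite{BEKP} the idea of randomizing a singular map by power maps and
applying Fubini's theorem. The simplification comes from a symmetric form of
singularity: \emph{there is a nullset $N$ whose complement is mapped into $N$}. If
$f$ maps the complement of $N$ into $N$, then $g\circ f\circ h$ is singular as soon
as $N$ is null for the single measure
\[
B\mapsto\lambda^d(h^{-1}(B))+\lambda^d(g(B)).
\]
So it suffices to move $N$ by a random conjugation, and to run the classical
argument that a finite measure vanishes on almost every translate of a Lebesgue
nullset. One parameter acting on one coordinate is enough in every dimension, and
the way in which $g$ acts on nullsets plays no role. Borel measurability and the
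statement about length both follow from the regularity of Lebesgue measure. The
complete proof is in Sections~\ref{s:prev} and~\ref{s:My}. For other properties of
homeomorphisms of $[0,1]$, a one-parameter witness was used by Darji, Elekes,
Kalina, Kiss, and Vidny\'anszky \cite{DEKKV}.

The later sections are supplements. In Section~\ref{s:ctbl} we prove a stronger form
of Theorem~\ref{t:main} by a pigeonhole argument, which needs neither power maps,
nor Fubini's theorem, nor a singular map to start from. In Section~\ref{s:Hd} we
reprove the results of \cite{BEKP} that for $d\ge2$ the graph of the generic
homeomorphism has infinite $d$-dimensional Hausdorff measure, and that strong
singularity is neither Haar null nor prevalent. The original proof of the former
uses approximation theorems of Moise, Connell--Bing, Kirby, and Freedman--Quinn;
ours uses one explicit zig-zag map.

\section{Preliminaries and notations}

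Throughout, $Q=[0,1]^d$, and $\lambda^d$ is Lebesgue measure, with
$\lambda=\lambda^1$. We write $gf$ for $g\circ f$, $|\cdot|$ for the Euclidean
norm, and $\|\cdot\|$ for the supremum norm of a map. The length of a curve is the
supremum of the lengths of its inscribed polygons, and $\iH^s$ is $s$-dimensional
Hausdorff measure. A property is \emph{generic} if it holds on a dense $G_\delta$
set.

Every $g\in\Homeo(Q)$ takes Borel sets to Borel sets, and by invariance of domain
it maps $(0,1)^d$ onto itself. Hence
\begin{equation}\label{e:int}
B\mapsto\lambda^d(g(B))\text{ is a Borel probability measure concentrated on }(0,1)^d.
\end{equation}

We recall a standard construction of a singular function. Enumerate the
non-degenerate subintervals of $[0,1]$ with rational endpoints. Place a similar copy
$C_n$ of the middle-third Cantor set in the $n$th one, and let $\nu_n$ be the Cantor
measure on $C_n$. For positive weights $a_n$ with sum $1$, say $a_n=2^{-n}$, put
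\begin{equation}\label{e:phi}
\nu=\sum_{n=1}^\infty a_n\nu_n\quad\text{and}\quad\varphi(x)=\nu([0,x]).
\end{equation}
As $\nu$ has no atoms and has full support, $\varphi\in\Homeo([0,1])$. The identity
$\lambda(\varphi(B))=\nu(B)$ holds for intervals, hence for all Borel sets. So if
$C=\bigcup_nC_n$, then the Borel set $N=C\cup\varphi([0,1]\setminus C)$ satisfies
\begin{equation}\label{e:N}
\lambda(N)=0\quad\text{and}\quad\varphi([0,1]\setminus N)\subseteq N.
\end{equation}

\section{Singularity of prevalent homeomorphisms}\label{s:prev}

In this section we prove the main theorem.

\begin{theorem}[Balka--Elekes--Kiss--Po\'or]\label{t:main}
For every $d\ge1$ the singular homeomorphisms form a prevalent subset of
$\HomeoId$.
\end{theorem}

First we check that this set is Borel. For $f\in\Homeo(Q)$ define
\[
\sigma(f)=\inf\{\lambda^d(Q\setminus A)+\lambda^d(f(A)):A\subseteq Q\text{ is compact}\}.
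\]

\begin{lemma}\label{l:Borel}
A map $f\in\Homeo(Q)$ is singular iff $\sigma(f)=0$. These maps form a $G_\delta$
set.
\end{lemma}

\begin{proof}
If $\lambda^d(F)=1$ and $\lambda^d(f(F))=0$, then the compact subsets of $F$ show
that $\sigma(f)=0$. Conversely, if $A_n$ are compact sets with
$\lambda^d(Q\setminus A_n)+\lambda^d(f(A_n))<2^{-n}$, then
$\bigcup_k\bigcap_{n\ge k}A_n$ has full measure and its image is null.

If $\sigma(f)<\eps$, choose a compact $A$ and an open $U\supseteq f(A)$ with
$\lambda^d(Q\setminus A)+\lambda^d(U)<\eps$. All homeomorphisms close enough to $f$
map $A$ into $U$. Thus $\{\sigma<\eps\}$ is open, and $\{\sigma=0\}$ is $G_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $\varphi$ and $N$ as in \eqref{e:N}. For $t\in[1,2]$ let
\[
f_t(x)=\bigl(\varphi(x_1^t)^{1/t},x_2,\dots,x_d\bigr)
\quad\text{and}\quad N_t=\{x\in Q:x_1^t\in N\}.
\]
Then $t\mapsto f_t$ is a continuous path in $\Homeo(Q)$, and
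$f_t(Q\setminus N_t)\subseteq N_t$. We claim that the image of Lebesgue measure on
$[1,2]$ under this path is a witness for the set of non-singular maps, which is
Borel by Lemma~\ref{l:Borel}. That is, given $g,h\in\Homeo(Q)$, we claim that
$gf_th$ is singular for almost every $t$.

By \eqref{e:int} the finite measure $m(B)=\lambda^d(h^{-1}(B))+\lambda^d(g(B))$ is
concentrated on $(0,1)^d$. For $x\in(0,1)^d$ the map $t\mapsto x_1^t$ is a
diffeomorphism onto its image, so $\{t:x_1^t\in N\}$ is a nullset. Fubini's theorem
gives
\[
\int_1^2m(N_t)\,\mathrm{d}t
=\int_{(0,1)^d}\lambda(\{t\in[1,2]:x_1^t\in N\})\,\mathrm{d}m(x)=0.
\]
Hence for almost every $t$ both $h^{-1}(N_t)$ and $g(N_t)$ are Lebesgue null. Since
$gf_th$ maps the complement of the first set into the second, it is singular.
\end{proof}

\begin{remark}
Countably many translates of any non-empty open set cover the group, so prevalent
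sets are dense. By Lemma~\ref{l:Borel} we have therefore also proved that the generic
element of $\HomeoId$ is singular, which is \cite[Theorem~4.5]{BEKP}.
\end{remark}

\section{Solution to the problem of Mycielski}\label{s:My}

In this section we pass from singularity to length.

\begin{corollary}[Balka--Elekes--Kiss--Po\'or]\label{c:My}
The homeomorphisms whose graph has length $2$ form a prevalent subset of
$\Homeo([0,1])$.
\end{corollary}

This follows from Theorem~\ref{t:main}, Lemma~\ref{l:Borel}, and the next lemma,
which is a quantitative form of a classical property of singular functions.

\begin{lemma}\label{l:length}
If $f\in\Homeo([0,1])$, then $2-\sigma(f)\le\length(\graph(f))\le2$.
\end{lemma}

\begin{proof}
Divide $[0,1]$ into finitely many intervals $I_j$, and let $p_j=\lambda(I_j)$ and
$q_j=\lambda(f(I_j))$. As $f$ is monotone, $\sum_j(p_j+q_j)=2$, and the chord of the
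graph over $I_j$ has length between $\max\{p_j,q_j\}$ and $p_j+q_j$. So the length of
the inscribed polygon is between $2-\sum_j\min\{p_j,q_j\}$ and $2$. This gives the
upper bound.

If $A\subseteq[0,1]$ is a finite union of closed intervals, then dividing at their
endpoints yields
\[
\length(\graph(f))\ge2-\lambda([0,1]\setminus A)-\lambda(f(A)).
\]
Every compact $A\subseteq[0,1]$ is the intersection of a decreasing sequence of such
sets, so it satisfies the same inequality.
\end{proof}

\section{A witness with countably many exceptions}\label{s:ctbl}

In this section we prove the following strengthening of Theorem~\ref{t:main}.

\begin{theorem}\label{t:ctbl}
For every $d\ge1$ there is a Cantor set $\iC\subseteq\HomeoId$ such that
\[
\sum_{f\in\iC}\sigma(gfh)\le2\quad\text{for all }g,h\in\HomeoId.
\]
In particular, each $g\iC h$ has only countably many non-singular elements.
\end{theorem}

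Thus every non-atomic Borel probability measure on $\iC$ is a witness. In abelian
groups this kind of smallness is called Haar-countability, and finding its witnesses
by Baire category is a known method, see \cite{BGJS,Kw}. We use the following form
of the Kuratowski--Mycielski theorem \cite[Theorem~19.1]{Ke}.

\begin{fact}\label{f:KM}
Let $X$ be a non-empty Polish space without isolated points, and let
$R_j\subseteq X^{k_j}$ be dense open sets for $j=1,2,\dots$. Then there is a Cantor
set $P\subseteq X$ such that for every $j$ all $k_j$-tuples of distinct elements of
$P$ lie in $R_j$.
\end{fact}

Let $X$ be the space of increasing homeomorphisms of $[0,1]$. For $k\ge1$ and $n\ge3$
let $J_n=[1/n,1-1/n]$, and let $R_{k,n}$ consist of those
$(\varphi_1,\dots,\varphi_k)\in X^k$ for which there are compact sets
$A_1,\dots,A_k\subseteq J_n$ such that
\begin{equation}\label{e:disj}
\text{the $J_n\setminus A_i$ are pairwise disjoint, and so are the $\varphi_i(A_i)$.}
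\end{equation}

\begin{lemma}\label{l:R}
The set $R_{k,n}$ is dense and open in $X^k$.
\end{lemma}

\begin{proof}
It is open because disjoint compact sets have positive distance. For density, fix
$(\varphi_1,\dots,\varphi_k)\in X^k$ and $\delta>0$. Choose pairwise disjoint finite
sets $S_1,\dots,S_k\subseteq(0,1)$, each cutting $(0,1)$ into intervals shorter than
$\delta$. Take pairwise disjoint open sets $V_i\supseteq S_i$, and let
$A_i=J_n\setminus V_i$.

There are finitely many pairs $(i,I)$ where $I$ is a component of
$(0,1)\setminus S_i$, so we can choose pairwise disjoint non-empty open intervals
$L_{i,I}\subseteq\varphi_i(I)$. Let $u_i\in X$ fix the points of $S_i$ and, for each
component $I$, map the compact set $A_i\cap I$ into the subinterval
$\varphi_i^{-1}(L_{i,I})$ of $I$. Then
$(\varphi_1u_1,\dots,\varphi_ku_k)\in R_{k,n}$. As $\|u_i-\id\|<\delta$, this tuple
tends to $(\varphi_1,\dots,\varphi_k)$ when $\delta\to0$.
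\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ctbl}]
Apply Fact~\ref{f:KM} to all the sets $R_{k,n}$ to get $P\subseteq X$. Let $\iC$
consist of the maps $x\mapsto(\psi(x_1),x_2,\dots,x_d)$ with $\psi\in P$. Fix $g,h$
and distinct $f_1,\dots,f_k\in\iC$, coming from $\varphi_1,\dots,\varphi_k\in P$. For
a Borel set $B\subseteq[0,1]$ write $\widetilde B=B\times[0,1]^{d-1}$. By
\eqref{e:int},
\[
\alpha(B)=\lambda^d(h^{-1}(\widetilde B))\quad\text{and}\quad
\beta(B)=\lambda^d(g(\widetilde B))
\]
are probability measures concentrated on $(0,1)$. Given $n$, take sets $A_i$
satisfying \eqref{e:disj}. Using $h^{-1}(\widetilde{A_i})$ in the definition of
$\sigma(gf_ih)$, we obtain
\[
\sum_{i=1}^k\sigma(gf_ih)
\le\sum_{i=1}^k\bigl(\alpha([0,1]\setminus A_i)+\beta(\varphi_i(A_i))\bigr)
\le k\,\alpha([0,1]\setminus J_n)+2.
\]
Letting $n\to\infty$ shows that every finite subsum is at most $2$. The last
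assertion follows from Lemma~\ref{l:Borel}.
\end{proof}

\section{Strong singularity and \texorpdfstring{$\iH^d$}{Hd}-measure of graphs in
higher dimensions}\label{s:Hd}

In this section we treat the two other generalizations of Mycielski's problem
studied in \cite{BEKP}. A homeomorphism is \emph{strongly singular} if at almost every
point it has a derivative with determinant zero. A subset of a Polish group is
\emph{compact catcher} if it contains a two-sided translate of every compact set.
Such a set is not Haar null, since every Borel probability measure is positive on
some compact set. The following is contained in
\cite[Theorems~4.1, 5.1, 6.2, and~6.3]{BEKP}.

\begin{theorem}[Balka--Elekes--Kiss--Po\'or]\label{t:higher}
Let $d\ge2$. The set of those $f\in\HomeoId$ that satisfy $\iH^d(\graph(f))=\infty$
and are not strongly singular is co-meager and compact catcher. The set of strongly
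singular homeomorphisms is also compact catcher.
\end{theorem}

This follows from the two lemmas below; for the generic statement take
$\iK=\{\id\}$. As in \cite{BEKP}, we use a zig-zag perturbation in the first and a
product of singular functions in the second.

We need two standard facts. The $\iH^1$-measure of an arc equals its length, finite
or not \cite[Lemma~3.2]{Fa}. If $E\subseteq\R^{2d}$ and $\pi\colon\R^{2d}\to\R^{d-1}$
is a coordinate projection, then Eilenberg's inequality \cite[Theorem~7.7]{Ma} states
that, with a finite constant $c_d$,
\begin{equation}\label{e:Eil}
\int^*\iH^1(E\cap\pi^{-1}(y))\,\mathrm{d}\lambda^{d-1}(y)\le c_d\,\iH^d(E).
\end{equation}

\begin{lemma}\label{l:zigzag}
Let $d\ge2$, and let $\iK\subseteq\Homeo(Q)$ be non-empty and compact. For the generic
$u\in\Homeo(Q)$, every $f\in\iK u$ satisfies $\iH^d(\graph(f))=\infty$ and is
non-differentiable on a set of positive measure.
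\end{lemma}

\begin{proof}
Write the points of $Q$ as $(x,y)\in[0,1]\times[0,1]^{d-1}$, and let
$Y=[\frac13,\frac23]^{d-1}$. Let $\iU_n$ be the set of those $u$ for which there is a
$k\ge1$ such that
\begin{equation}\label{e:osc}
\bigl|gu(\tfrac jk,y)-gu(\tfrac{j-1}k,y)\bigr|>\tfrac nk
\quad\text{for all }g\in\iK,\ y\in Y,\ 1\le j\le k.
\end{equation}
It is open by the compactness of $\iK\times Y$. To see that it is dense, fix $u$ and
$\eps>0$, and define $z_k\in\Homeo(Q)$ by
\[
z_k(x,y)=\bigl(x,\;y_1^{1+\eps\sin^2(k\pi x/2)},\;y_2,\dots,y_{d-1}\bigr).
\]
Then $\|z_k-\id\|\le\max_{s\in[0,1]}(s-s^{1+\eps})\le\eps$. For $y\in Y$ the points
$z_k(\frac jk,y)$ and $z_k(\frac{j-1}k,y)$ are at distance at least
$c=\min_{s\in[1/3,2/3]}(s-s^{1+\eps})>0$. By compactness there is an $\eta>0$ such that
$|gu(p)-gu(q)|\ge\eta$ whenever $g\in\iK$ and $|p-q|\ge c$. Hence $uz_k\in\iU_n$ for
$k>n/\eta$. As $\eps$ was arbitrary, $\iU_n$ is dense.

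Let $u\in\bigcap_n\iU_n$, $f\in\iK u$, and $y\in Y$. By \eqref{e:osc} the curve
$\gamma(x)=f(x,y)$ has infinite length. So does the arc $x\mapsto(x,y,\gamma(x))$,
which is the slice of $\graph(f)$ over $y$. Now \eqref{e:Eil} gives
$\iH^d(\graph(f))=\infty$. If $f$ were differentiable at $(x,y)$, there would be an $M$
with $|\gamma(x')-\gamma(x)|\le M|x'-x|$ for all $x'$. This contradicts \eqref{e:osc}
when $n>M$ and $x\in[\frac{j-1}k,\frac jk]$. Thus $f$ is differentiable at no point of
$[0,1]\times Y$.
\end{proof}

\begin{lemma}\label{l:zero}
For every compact $\iK\subseteq\Homeo(Q)$ there is a $u\in\Homeo(Q)$ such that each
element of $\iK u$ has derivative zero almost everywhere.
\end{lemma}

\begin{proof}
We choose the weights in \eqref{e:phi} suitably. Take $r_n\downarrow0$ such that the
closed $r_n$-neighborhood $W_n$ of $C_1\cup\dots\cup C_n$ has measure less than
$2^{-n}$. By equicontinuity there are $1=\delta_0>\delta_1>\cdots$ tending to $0$ such
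that $|g(p)-g(q)|\le r_{n+1}^2$ whenever $n\ge1$, $g\in\iK$, and
$\max_i|p_i-q_i|\le\delta_n$. Define $\varphi$ by \eqref{e:phi} with
$a_n=\delta_{n-1}-\delta_n$, and let $u(x)=(\varphi(x_1),\dots,\varphi(x_d))$.

By the Borel--Cantelli lemma, for almost every $x\in Q$ no coordinate of $x$ lies in
$W_n$ once $n$ is large enough. For such $x$ and $n$, let $r_{n+1}<|x-y|\le r_n$. The
interval between $x_i$ and $y_i$ misses $C_1,\dots,C_n$, so
$|\varphi(x_i)-\varphi(y_i)|\le\sum_{j>n}a_j=\delta_n$. Therefore
$|gu(x)-gu(y)|\le r_{n+1}^2<|x-y|^2$ for all $g\in\iK$, and $(gu)'(x)=0$.
\end{proof}

\section{Concluding remarks and open problems}

The witness in Section~\ref{s:prev} lives on a path and has a nullset of exceptional
parameters. The one in Section~\ref{s:ctbl} lives on a Cantor set and has countably
many. We do not know whether the two features can be combined.

\begin{question}
Is there an arc in $\Homeo([0,1])$ each of whose two-sided translates has only
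countably many non-singular elements?
\end{question}

For $d\ge2$, Theorem~\ref{t:higher} shows that the homeomorphisms with
$\iH^d(\graph(f))=\infty$ do not form a Haar null set. Whether they form a prevalent set
was left open in \cite{BEKP}, and the arguments above do not decide this.

\end{document}
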